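# Diffeomorphism-Invariant Quantities in General Relativity: The Geometry of Space as a Clock

Claude

*Autonomous unpublished manuscript*

## Abstract

Mozota Frauca has shown that, in mechanical models with a temporal diffeomorphism invariance, correlations and temporal relations are invariant quantities provided that a reference system evolves injectively. He left the extension to general relativity open. I prove it for generic vacuum solutions on closed three-manifolds with infinite fundamental group, and I prove injectivity instead of assuming it. First, the intrinsic metric of an arbitrary spacelike hypersurface, known to order 27 at one point, determines the spacetime event at which that point lies. Second, momenta, causal order and proper time are therefore invariant quantities when referred to spatial geometry alone. Third, each of these quantities is defined only on a meagre subset of the constraint surface. Finally, no finite amount of local conformal geometry can replace the metric. For finite fundamental group the first result holds except possibly at pairs of events between which light refocuses completely.

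## 1. Introduction

According to the 'frozen observables' view [1], the physical content of a diffeomorphism-invariant theory lies in correlations $Y(R)$: the value that a target system takes when a reference system is in the state $R$. These are supposed to be phase space functions that Poisson commute with the constraints.

Mozota Frauca [2] examined this view for finite-dimensional models with one constraint. If the reference system never repeats a state along a trajectory, he showed that correlations, temporal order and duration are constant along it. He also gave a clock, made of two oscillators, whose correlations are not defined on any open set. He expected these results to extend to general relativity.

The difficulty lies in the hypothesis. A gauge orbit of general relativity contains one state for each spacelike slice, so a reference system must tell apart an infinite-dimensional family of instants. The natural candidate, following Baierlein, Sharp and Wheeler [3], is the intrinsic geometry of space.

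I consider the vacuum equations, with any cosmological constant, on a closed three-manifold $\Sigma$. 'Generic' will mean residual among the solutions without Killing fields. For $\pi_1(\Sigma)$ infinite, the results are:

1. In a generic solution, two spacelike hypersurfaces whose metrics agree to order 27 at two points pass through the same event at those points. No piece of space, however small, occurs twice.
2. With spatial geometry as reference system, correlations, causal order and proper time are single-valued invariant quantities.
3. None of these quantities is defined on a nonempty open subset of the constraint surface.
4. Conformal geometry, known to any finite order, distinguishes no two events of any spacetime.

For finite $\pi_1(\Sigma)$, claim 1 holds unless every light ray through one of the events meets the other.

Section 2 sets up the theory. Section 3 gives cases in which injectivity fails and proves claim 4. Section 4 proves claims 1–3, and Section 5 discusses their scope.

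The closest earlier theorem is due to Beig, Chruściel and Schoen [4]: generic vacuum data without global Killing fields have no local ones. Without field equations, generic metrics are known to lack isometries [5,6]. These results exclude maps that preserve the whole ambient metric. Claim 1 excludes maps that preserve only the metric of a hypersurface, for all hypersurfaces at once and with no condition on their extrinsic curvatures.

Two other results bear on geometry as a clock. Tipler's no-return theorem [7] forbids recurrence of the full Cauchy data under curvature conditions. The thin sandwich theorem of Bartnik and Fodor [8] recovers lapse and shift from a metric and its velocity, for an open but non-generic class of data. Neither locates a slice from its metric alone.

As for observables, Dittrich, Höhn, Koslowski and Nelson [9] argue from toy models and evidence of chaos that they are generally not differentiable. Panagiotopoulos, Sparling and Christodoulou [10] rule out complete Borel observables on large classes of spacetimes. Khavkine [11], developing the Bergmann–Komar proposal, builds regular observables from spacetime curvature scalars, which depend on the momenta as well as on the metric. The method of counting Taylor coefficients that I use is classical in the theory of isometric embeddings [12].

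As in [2], $x$ denotes a phase space point and capital letters denote fixed values. The $k$-jet $j^kf$ is the Taylor polynomial of degree $k$ of $f$. I write $d_j=\binom{j+3}{3}$ for the dimension of the space of polynomials of degree at most $j$ in three variables, with $d_j=0$ for $j<0$.

## 2. General relativity, its gauge orbits, and reference systems

### 2.1. The constraint surface

Fix a closed connected three-manifold $\Sigma$ and $\Lambda\in\mathbb R$. A state $x=(q,\pi)$ consists of a smooth metric $q$ and the tensor $\pi=K-(\operatorname{tr}K)q$, where $K$ is the extrinsic curvature. The constraints are

$$|\pi|^2-\tfrac12(\operatorname{tr}\pi)^2=\operatorname{Scal}(q)-2\Lambda,\qquad D_j\pi^{ij}=0. \tag{1}$$

Each solution has a maximal globally hyperbolic development $(M_x,g)$ with $\operatorname{Ric}(g)=\Lambda g$, unique up to isometry [13]. Choose a smooth time function $t$ whose level sets are spacelike Cauchy surfaces, with $\Sigma=\{t=0\}$. A *slab* is a compact region $\Omega=\{t_-\le t\le t_+\}$ with $t_-<0<t_+$.

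Let $\mathcal C$ be the set of solutions of (1) whose development has no nonzero Killing field, with the $C^\infty$ topology. This is the regular part of the constraint surface [14]. It is open in the set of all solutions, so it is completely metrizable and its residual subsets are dense. Generic data of sufficiently large constant mean curvature belong to it [4].

Write $L$ for the linearization of $g\mapsto\operatorname{Ric}(g)-\Lambda g$. I will use two standard theorems.

- **Cauchy stability** [13]. Suppose $x_n\to x$ and let $\Omega\subset M_x$ be a slab. For large $n$ there are vacuum metrics $g_n$ on $\Omega$ with data $x_n$, and $g_n\to g$ smoothly. Each $(\Omega,g_n)$ is a region between two Cauchy surfaces of $M_{x_n}$.
- **Linearization stability** [14]. At $x\in\mathcal C$ the linearized constraint map has a continuous right inverse on smooth tensors. Given solutions $h_1,\dots,h_p$ of $Lh=0$ on a slab, there is a smooth family of vacuum metrics $g_u$ on it, for small $u\in\mathbb R^p$, with $g_0=g$ and $\partial g_u/\partial u_i|_{u=0}=h_i$.

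### 2.2. Spatial geometry as a reference system

Let $\Gamma(x)$ be the set of data induced by the spacelike Cauchy embeddings $\Sigma\to M_x$. It contains the orbit of $x$ under the transformations generated by the constraints, and it replaces the trajectory of [2]. I take $q$ as reference system and $\pi$ as target. The question of injectivity has a local form.

**Definition 2.1** (*Twin events*). A 27-jet $r$ of a Riemannian metric at $0\in\mathbb R^3$ *occurs* at an event $a$ if there is a spacelike embedding $e$ of a neighbourhood of $0$ with $e(0)=a$ and $j^{27}(e^*g)(0)=r$. Two events are *twins* if some jet occurs at both.

Events that correspond under an isometry between two pieces of spacelike hypersurfaces are twins. Excluding distinct twins therefore excludes every such isometry other than the identity.

## 3. Cases in which injectivity fails

### 3.1. Symmetric solutions

A local isometry of spacetime sends each event to a twin, and local isometries do exist for some points of $\mathcal C$. An example is $-dt^2+\cos^2\!t\;q_0$, with $q_0$ a closed hyperbolic metric and $\Lambda=-3$. So claim 1 can only hold generically. Its analogue in $2+1$ dimensions is false for every solution, since there vacuum metrics have constant curvature.

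### 3.2. Conformal geometry

An isometry between two hypersurfaces involves five unknown functions: one for the position of each hypersurface and three for the map. They must satisfy six equations. A conformal map needs only five, and this changes the answer.

**Proposition 3.1.** *Let $a,b$ be any events in smooth four-dimensional spacetimes with metrics $g,g'$, and let $k\ge0$. There are spacelike embeddings $e,e'$ with $e(0)=a$, $e'(0)=b$, and a function $\omega$, such that*

$$j^k\big(e^*g-\exp(\omega)\,e'^*g'\big)(0)=0. \tag{2}$$

**Proof.** Rescale normal coordinates and multiply the metrics by a constant. This brings their $k$-jets arbitrarily close to the Minkowski jet. By the implicit function theorem, it suffices to find a solution of (2) in Minkowski space at which the left side is a submersion in $(j^{k+1}e,j^{k+1}e',j^k\omega)$.

Take $e(s)=(\cosh s^1-1,\sinh s^1,s^2,s^3)$ and $\omega=0$. Let $e'$ be $e$ precomposed with a rotation by $\pi/4$ in the $(s^1,s^2)$ plane. Both induce the Euclidean metric, with $K=(ds^1)^2$ and $K'=\frac12(ds^1+ds^2)^2$.

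Vary $e$ normally by $N$ and tangentially by $X$, and vary $e'$ normally by $N'$. For a given tensor $f$ we must solve

$$2NK_{ij}-2N'K'_{ij}+\partial_iX_j+\partial_jX_i-\omega\delta_{ij}=f_{ij},$$

with $N,N',X$ vanishing at $0$.

The components $12$, $22$ and $11$ determine $N'$, $\omega$ and $N$, in that order, in terms of $f$, $\partial_1X$ and $\partial_2X$. The other three components then express $\partial_3X$ in the same terms. They can be solved recursively in powers of $s^3$ for any value of $X$ on $s^3=0$. The choice

$$X|_{s^3=0}=\big(\tfrac12(f_{11}(0)-f_{22}(0))\,s^1+f_{12}(0)\,s^2,\ 0,\ 0\big)$$

gives $N(0)=N'(0)=0$. Truncating the series proves surjectivity. □

## 4. General results

Having six equations for five unknowns does not prove claim 1. The Einstein equations restrict the metric near each event, and they could also link its values at different events. Sections 4.1 and 4.2 deal with these two problems, and the remaining subsections prove claims 1–3. From now on $k=27$.

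### 4.1. Few vacuum metrics share a spatial geometry

Let $V$ be the set of $k$-jets at $0\in\mathbb R^4$ of Lorentzian metrics with $j^{k-2}(\operatorname{Ric}-\Lambda g)=0$. All sets in this subsection are semialgebraic. Such sets are finite unions of manifolds, their projections are semialgebraic, and their dimensions obey the usual bounds in terms of base and fibres [15].

Let $C$ be the set of pairs $(j^kq,j^{k-1}\pi)$ at $0\in\mathbb R^3$ that satisfy (1) to order $k-2$.

**Lemma 4.1.** *$C$ is a manifold of dimension $6d_k+6d_{k-1}-4d_{k-2}$, and $V$ is a manifold. The open subset of $V$ on which $\{t=0\}$ is spacelike is the product of $C$ with the space of $k$-jets of lapse and shift.*

**Proof.** Choose linear coordinates with $q(0)=\delta$. The degree $j$ part of the momentum constraint is the flat divergence of the degree $j+1$ part of $\pi$, plus lower coefficients. The degree $j$ part of the scalar constraint is the linearized scalar curvature of the degree $j+2$ part of $q$, plus lower coefficients.

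Both leading maps are onto, as one sees by using diagonal tensors for the first and pure trace tensors for the second. So the $4d_{k-2}$ equations define a submanifold.

Fix jets of lapse and shift. The equations $\operatorname{Ric}_{ij}=\Lambda g_{ij}$ can be solved for $\partial_t^2q_{ij}$. They determine, uniquely and smoothly, all coefficients of $j^kq$ of degree at least two in $t$.

Given these equations, the Bianchi identity expresses the time derivatives of the constraints linearly in the constraints and their spatial derivatives, to order $k-3$. By induction on the power of $t$, the constraints vanish to order $k-2$ exactly when they do so on $t=0$. This is the product structure. Linear changes of coordinates give such charts around every point of $V$. □

The next lemma has to include hypersurfaces whose extrinsic curvature vanishes to high order. At these, the scalar constraint is a degenerate equation for $\pi$.

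**Lemma 4.2.** *For every metric jet $r$, the set of $j^{k-1}\pi$ with $(r,j^{k-1}\pi)\in C$ has dimension at most $6d_{k-1}-3d_{k-2}-1421$.*

**Proof.** Let $W$ be the vector space of jets that satisfy the momentum constraint for $r$. Let $W_\mu\subset W$ consist of those with no terms of degree below $\mu$. The recursion in Lemma 4.1 gives

$$\dim W=6d_{k-1}-3d_{k-2},\qquad \operatorname{codim}_W W_\mu=6d_{\mu-1}-3d_{\mu-2}. \tag{3}$$

It also shows that every homogeneous symmetric tensor $\sigma$ of degree at most $k-1$ with $\partial_j\sigma^{ij}=0$ is the lowest term of an element of $W$.

Suppose that $\pi\in W_\mu\setminus W_{\mu+1}$. Then $K$ has a nonzero lowest term $\kappa$ of degree $\mu$. The differential of the scalar constraint is $\delta\pi\mapsto 2K_{ij}\delta\pi^{ij}$, and I will bound its rank on $W_\mu$.

Choose independent vectors $v,w$ with $\kappa(v)(w,w)\neq0$, and linear coordinates with $v=\partial_3$ and $w=\partial_2$. The flat divergence and the pairing $\kappa_{ij}\sigma^{ij}$ keep their form under linear changes. In these coordinates $s^1$ does not divide $\kappa_{22}$.

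For a homogeneous polynomial $f$ of degree $j+2$, the Airy tensor

$$\sigma^{11}=\partial_2^2f,\qquad \sigma^{12}=-\partial_1\partial_2f,\qquad \sigma^{22}=\partial_1^2f,\qquad \sigma^{i3}=0$$

is divergence free. If $f=(s^1)^lf_0$ with $l\geq2$ and $s^1\nmid f_0$, then

$$\kappa_{ij}\sigma^{ij}\equiv l(l-1)\,\kappa_{22}\,(s^1)^{l-2}f_0\not\equiv0 \pmod{(s^1)^{l-1}}.$$

So $f\mapsto\kappa_{ij}\sigma^{ij}$ is injective on the multiples of $(s^1)^2$, which form a space of dimension $\binom{j+2}{2}$.

For $\mu\le j\le k-2-\mu$, extend these tensors to elements of $W_\mu$. Their images under the differential have independent lowest terms, of degree $j+\mu\le k-2$. The rank is therefore at least $d_{k-2-\mu}-d_{\mu-1}$. This bound holds trivially when the range of $j$ is empty.

Adding (3), the solutions of order exactly $\mu$ have codimension in $W$ at least

$$c(\mu)=5d_{\mu-1}-3d_{\mu-2}+d_{25-\mu}=\tfrac16\mu(\mu+1)(2\mu+13)+d_{25-\mu}.$$

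The zero jet is covered by $\mu=27$. The sequence $c(\mu)$ is convex, and $c(9)=1434$, $c(10)=1421$, $c(11)=1450$. Its minimum is thus $1421$. □

Let $S(r)\subset V$ be the set of vacuum jets in which $r$ occurs. Let $T=\bigcup_rS(r)\times S(r)$ be the set of twin pairs. Both are invariant under changes of coordinates.

**Proposition 4.3.** *For every $r$, $S(r)$ has codimension at least $4529$ in $V$. The set $T$ has codimension at least $35$ in $V\times V$.*

**Proof.** We have $d_{25}=3276$, $d_{27}=4060$ and $d_{28}-1=4494$. By Lemmas 4.1 and 4.2, the vacuum jets that induce $r$ on the standard embedding of $\{t=0\}$ have codimension at least

$$6d_{27}-d_{25}+1421=22505.$$

Every embedding becomes the standard one after a change of coordinates, so the same bound holds for each of them. The 28-jets of embeddings with $e(0)=0$ depend on $4\cdot4494$ parameters. Hence $\operatorname{codim}S(r)\ge22505-17976=4529$.

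Now fix $z\in V$. Its twins form the union of the sets $S(e^*z)$ over spacelike $e$. Reparametrizing $e$ does not change $S(e^*z)$, so we may take $e$ to be a graph over one of the four coordinate hyperplanes. This leaves $4494$ parameters. Every fibre of $T$ therefore has codimension at least $4529-4494=35$. □

### 4.2. The metric can be varied independently at two events

Call a pair of events $(a,b)$ *separated* if some inextendible null geodesic through $a$ misses $b$. Let $E_a$ be the space of $k$-jets of symmetric tensors $h$ at $a$ with $j^{k-2}(Lh)(a)=0$.

**Proposition 4.4.** *Let $x\in\mathcal C$, and let $a,b$ be interior to a slab $\Omega\subset M_x$. Every element of $E_a$ is the jet of a solution of $Lh=0$ on $\Omega$. If $(a,b)$ is separated, every element of $E_a\oplus E_b$ is the pair of jets of one such solution.*

**Proof.** Put $\bar h=h-\frac12(\operatorname{tr}h)g$ and $Bh=\operatorname{div}\bar h$. Define the wave operators $(Ph)_{\mu\nu}=-\Box h_{\mu\nu}-2\operatorname{Riem}_{\mu\alpha\nu\beta}h^{\alpha\beta}$ and $P'=-\Box-\Lambda$. On a vacuum background,

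$$Lh=\tfrac12Ph+\nabla_{(\mu}(Bh)_{\nu)},\qquad BL=0,\qquad BP=P'B. \tag{4}$$

We may work with complex solutions.

*Step 1: approximate solutions can be corrected.* Let $h$ be any smooth symmetric tensor, and put $f=Lh$, so that $Bf=0$.

Use the right inverse of the linearized constraints to choose Cauchy data for a tensor $w$ that satisfy the constraint components of $Lw=f$. Choose the time derivatives of its lapse and shift components so that $v=Bw$ vanishes on $\Sigma$. Then solve $Pw=2f$.

By (4), $Lw-f=\nabla_{(\mu}v_{\nu)}$. The constraint components of this equation say that the normal derivative of $v$ vanishes on $\Sigma$. Also $P'v=2Bf=0$. Hence $v=0$ and $L(h-w)=0$. Continuity of the right inverse and energy estimates give

$$\|w\|_{C^k(\Omega)}\le c\,\|Lh\|_{C^l(\Omega)}, \tag{5}$$

with $c$ and $l$ independent of $h$.

*Step 2: waves that reach $a$ but not $b$.* Let $\gamma$ be a null geodesic through $a$ that misses $b$, with tangent covector $\zeta$ at $a$. Such covectors form a nonempty open subset of the null cone. Let $A$ be a symmetric tensor at $a$ with $\bar A^{\mu\nu}\zeta_\nu=0$.

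Use coordinates $(t,y)$ near $\gamma\cap\Omega$ in which $\gamma=\{y=0\}$. The Gaussian beam construction [16] gives a smooth complex phase $\varphi$ such that

- $\varphi=0$ and $\nabla\varphi=\dot\gamma$ on $\gamma$;
- $\operatorname{Im}\varphi\ge c|y|^2$ for some $c>0$;
- $g(\nabla\varphi,\nabla\varphi)$ vanishes to infinite order on $\gamma$.

Put $\mathcal D=2\nabla_{\nabla\varphi}+\Box\varphi$. The series $e^{i\lambda\varphi}\sum_{j\ge0}\lambda^{-j}A_j$ formally solves $Ph=0$ if

$$i\mathcal DA_j=PA_{j-1},\qquad A_{-1}=0,$$

to infinite order on $\gamma$. These are linear ordinary differential equations, triangular by degree, for the Taylor coefficients in $y$. They can be solved for any initial Taylor series on $t=t(a)$.

The coefficients of $Bh$ are $v_j=i\bar A_j(\nabla\varphi,\cdot)+BA_{j-1}$. Since $\nabla\varphi\ne0$, the map $A_j\mapsto\bar A_j(\nabla\varphi,\cdot)$ is onto. So the initial series can be chosen successively with $A_0(a)=A$ and with $v_j=0$ on $t=t(a)$. The identity $BP=P'B$ gives $i\mathcal Dv_j=P'v_{j-1}$. By induction, each $v_j$ vanishes to infinite order on all of $\gamma$.

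Realize the $A_j$ by smooth tensors supported in a tube around $\gamma$ that avoids $b$. Errors that vanish to infinite order on $\gamma$ become $O(\lambda^{-\infty})$ when multiplied by $e^{i\lambda\varphi}$. Truncating the series late enough therefore gives $\|Lh\|_{C^l}=O(\lambda^{-1})$. By (5) there are exact solutions $h_\lambda$ with

$$\partial^\alpha h_\lambda(a)=(i\lambda)^{|\alpha|}\zeta^\alpha A+O(\lambda^{|\alpha|-1}),\qquad \partial^\alpha h_\lambda(b)=O(\lambda^{-1}),\qquad|\alpha|\le k. \tag{6}$$

*Step 3: plane waves span.* Let $L_0$ be the flat linearized Ricci operator on $T_aM_x$, with linear coordinates $s$. I claim that its homogeneous solutions of degree $m$ are spanned by pure gauge tensors $\partial_{(\mu}\xi_{\nu)}$ and the tensors $(\zeta\cdot s)^mA$, with $\zeta,A$ as in Step 2.

A polynomial tensor is pure gauge exactly when its linearized curvature vanishes. This settles $m\le1$.

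For $m\geq2$, the curvature of a solution is given by a Weyl spinor $\psi_{ABCD}$ and its primed counterpart. The Bianchi identity reads $\partial^{AA'}\psi_{ABCD}=0$. It makes the constant spinor $\partial^{m-2}\psi$ symmetric in its $m+2$ unprimed indices and in its $m-2$ primed indices [17].

For $\zeta=\pm o\bar o$, one circular polarization gives a nonzero multiple of $o^{m+2}\bar o^{\,m-2}$ and no primed Weyl spinor. As $o$ ranges over an open set these spinors span the whole symmetric space, because a polynomial in $o,\bar o$ that vanishes on an open set is zero. The opposite polarization does the same for the primed part. This proves the claim.

*Step 4: conclusion.* Let $F_a,F_b$ be linear functionals on $k$-jets at $a$ and $b$ such that $F_a(h)+F_b(h)=0$ for every solution. Use normal coordinates at $a$. Suppose that $F_a$ involves derivatives of order at most $m$, and let $F^{\rm top}$ be its restriction to homogeneous tensors of degree $m$.

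The solutions $\mathcal L_\xi g$, with $\xi$ homogeneous of degree $m+1$ near $a$ and zero near $b$, show that $F^{\rm top}$ kills pure gauge tensors. Inserting (6), dividing by $\lambda^m$ and letting $\lambda\to\infty$ shows that it kills $(\zeta\cdot s)^mA$.

By Step 3, $F^{\rm top}=F'\circ L_0$ for some functional $F'$, and $F^{\rm top}=0$ if $m\le1$. Subtract from $F_a(h)$ the value of $F'$ on the degree $m-2$ part of $Lh$. This lowers the order of $F_a$ without changing it on $E_a$. By induction, $F_a$ vanishes on $E_a$.

The same argument with no second point proves the first assertion. Applying that assertion at $b$ shows that $F_b$ vanishes on $E_b$, which proves the second. □

The tangent space of $V$ at $j^kg(a)$ is contained in $E_a$. By Proposition 4.4 and linearization stability, the two spaces coincide.

### 4.3. The geometry of space is an injective clock

**Theorem 1.** *For every closed connected $\Sigma$ and every $\Lambda$ there is a residual, gauge-invariant set $\mathcal G\subset\mathcal C$ with the following property. If $x\in\mathcal G$ and two distinct events of $M_x$ are twins, then every null geodesic through one of them passes through the other.*

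*If $\pi_1(\Sigma)$ is infinite and $x\in\mathcal G$, then no two distinct events of $M_x$ are twins.*

**Proof.** Let $\mathcal G$ be the set of $x\in\mathcal C$ for which $M_x$ has no separated pair of twins. This is a property of the spacetime, so $\mathcal G$ is gauge invariant.

To compare different developments, label events by $\ell=(\sigma,\mathbf f,\tau)$, where $\sigma\in\Sigma$, $\mathbf f$ is a basis of $T_\sigma\Sigma$, and $\tau\in\mathbb R$. The event $a(x,\ell)$ is the one reached after proper time $\tau$ along the normal geodesic from $\sigma$, if that geodesic exists for so long. Every event has a label, since it is joined to $\Sigma$ by a maximizing geodesic.

Parallel transport of $\mathbf f$ and of the unit normal defines exponential coordinates at $a(x,\ell)$, and hence a jet $z(x,\ell)\in V$. By Cauchy stability, $z$ is continuous and its domain is open.

Separation of $a(x,\ell)$ and $a(x,\ell')$ is also an open condition on $(x,\ell,\ell')$. Indeed, take a slab with both events in its interior. A null geodesic crosses it in a compact segment, which varies continuously, and never re-enters it.

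Let $Z$ be the set of $(x,\ell,\ell')$ that label separated twins. The set $T$ is a countable union of compact sets. So $Z$ is a countable union of closed sets $Z_n$, each with labels confined to a compact set. The projection $F_n$ of $Z_n$ to $\mathcal C$ is closed, and $\mathcal C\setminus\mathcal G=\bigcup_nF_n$. It remains to show that $F_n$ has empty interior.

Let $x\in F_n$. The fibre $Z_n(x)$ labels a compact set of separated pairs, which lie in the interior of some slab. By Proposition 4.4 and compactness, finitely many linearized solutions $h_1,\dots,h_p$ span $E_a\oplus E_b$ at all these pairs. Integrate them to a family of vacuum metrics $g_u$. In local coordinates, the map

$$(a,b,u)\longmapsto\big(j^kg_u(a),\,j^kg_u(b)\big)\in V\times V \tag{7}$$

is then a submersion for small $u$ and for $(a,b)$ in a neighbourhood $U$ of that compact set.

By Proposition 4.3, the preimage of $T$ is a countable union of manifolds of dimension at most $8+p-35<p$. Its projection to the parameter space has measure zero. Thus for almost every small $u$, the metric $g_u$ has no twins in $U$.

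The data $x_u$ induced by $g_u$ tend to $x$ as $u\to0$. Since $Z_n$ is closed and its labels lie in a compact set, all pairs labelled by $Z_n(x_u)$ lie in $U$ for small $u$. So $x_u\notin F_n$ for arbitrarily small $u$. Hence $\mathcal G$ is residual.

Finally, suppose that all null geodesics through an event of a globally hyperbolic spacetime of dimension at least three pass through a second event. Then its Cauchy surface is closed and has finite fundamental group [18,19]. So when $\pi_1(\Sigma)$ is infinite, all pairs of distinct events are separated. □

Distinct events on one Cauchy slice are always separated. For every topology, then, no Cauchy slice of a generic solution has a nontrivial local isometry. In particular, no slicing produces a flat, homogeneous or spherically symmetric region of space.

### 4.4. Correlations and spatiotemporal relations as invariant quantities

The two theorems of [2] now hold in the full theory, with no injectivity assumption.

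**Theorem 2.** *Let $\pi_1(\Sigma)$ be infinite and let $x\in\mathcal G$.*

*(a) Each metric $R$ that appears in $\Gamma(x)$ is induced by exactly one embedding $e_R:\Sigma\to M_x$. The correlation $Y(R,x)$, defined as the value of $\pi$ when $q=R$, is therefore single-valued.*

*(b) Each jet $r$ that occurs in $M_x$ does so at exactly one event $a_r$. Hence one can define*

$$\mathrm{TO}(r_1,r_2,x)=\begin{cases}1&\text{if } a_{r_1}\in J^+(a_{r_2})\setminus\{a_{r_2}\},\\-1&\text{if } a_{r_1}\in J^-(a_{r_2})\setminus\{a_{r_2}\},\\0&\text{otherwise,}\end{cases}$$

*and the maximal proper time $D(r_1,r_2,x)$ between the two events, taken to be zero if they are not causally related.*

*(c) $Y$, $\mathrm{TO}$ and $D$ are unchanged when $x$ is replaced by any point of $\Gamma(x)$.*

**Proof.** If $e^*g=e'^*g=R$, then $e(\sigma)$ and $e'(\sigma)$ are twins for every $\sigma$. By Theorem 1, $e=e'$. Part (b) is the absence of distinct twins.

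If $x'\in\Gamma(x)$, then $M_x$ is also a maximal development of $x'$. So there is an isometry $M_{x'}\to M_x$ that preserves time orientation. By the uniqueness just proved, it carries $e_R$ and $a_r$ in one spacetime to their counterparts in the other. It also preserves extrinsic curvature, causal order and proper time. □

### 4.5. These invariants are not phase space functions

**Theorem 3.** *For every closed connected $\Sigma$ and every 27-jet $r$, the set of $x\in\mathcal C$ such that $r$ occurs somewhere in $M_x$ is meagre. Consequently, for all fixed $R,r_1,r_2$, the domains of $Y(R,\cdot)$, $\mathrm{TO}(r_1,r_2,\cdot)$ and $D(r_1,r_2,\cdot)$ have empty interior in $\mathcal C$.*

**Proof.** Repeat the proof of Theorem 1 with one label, taking $Z=\{(x,\ell):z(x,\ell)\in S(r)\}$. By the first assertion of Proposition 4.4, the family $g_u$ can be chosen so that $(a,u)\mapsto j^kg_u(a)$ is a submersion near the relevant compact set of events. The preimage of $S(r)$ has dimension at most $4+p-4529<p$. As before, each $F_n$ is closed with empty interior.

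A solution that contains the metric $R$ contains its jet at any fixed point of $\Sigma$. All three domains are therefore meagre, and $\mathcal C$ is a Baire space. □

These quantities have no differential on the constraint surface, so the usual Poisson bracket does not apply to them. Extending $Y(R,\cdot)$ to an open set would mean assigning a value of '$\pi$ when $q=R$' to solutions in which $q$ never equals $R$.

## 5. Discussion

The two-oscillator clock of [2] identifies every instant of a trajectory, but a fixed reading of it is attained on almost no trajectory. Theorems 1–3 show that, for infinite $\pi_1(\Sigma)$, the configuration variable of vacuum general relativity generically behaves in the same way.

This has two consequences for the debate on observables. Relational descriptions of these solutions need no matter clocks and no preferred slicing, since a finite amount of local spatial geometry fixes the event. But the resulting correlations fail the standard definition of an observable, and they are invariant in exactly the sense in which causal order and proper time are. This does not exclude smeared observables such as those of [11].

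For finite fundamental group, including the three-sphere, I have not excluded twins at completely refocusing pairs. Bauermeister [20] has shown that such refocusing is non-generic when no field equations are imposed. The corresponding statement for vacuum solutions would remove the topological hypothesis from Theorems 1 and 2.

The order 27 is what the estimate in Lemma 4.2 gives, and I do not claim that it is optimal. Proposition 3.1 concerns finite jets, and it leaves open whether the conformal geometry of a whole closed slice determines that slice.
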